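# Separating $V_{tb}$ from the Weak Gauge Coupling at Electron-Positron Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $Wtb$ vertex measures the product of $V_{tb}$ and a gauge coupling. Cao and Yan proposed to separate the two with $e^+e^-\to t\bar t$ and projected an error of 1.1% on $V_{tb}$. Their formula returns $V_{tb}=1$ when the top quark mixes with a vector-like singlet, and it can be biased by several percent when the weak couplings are not universal. We derive two-sided bounds on $V_{tb}$ that hold in both situations. They allow any number of $SU(2)$ gauge factors, Higgs doublets, chiral families, and vector-like singlet and doublet quarks. The main bound is exact at tree level and follows from the convexity of the weak form factors in the momentum transfer. With the same 1% experimental errors, applied also to $b\bar b$ production, and a future $Z$-pole measurement, it gives an error of 0.6%. At leading order in the new physics, the error due to the unknown gauge coupling falls from 1% to 0.03%, and the total reaches the 0.5% limit set by the top width. If there are only three chiral families, the width can be dispensed with, and 0.2% production measurements give $V_{tb}$ to 0.25%.

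## I. INTRODUCTION

The Cabibbo-Kobayashi-Maskawa (CKM) element $V_{tb}$ measures how completely the left-handed top and bottom quarks are weak-isospin partners. Unitarity fixes it at 0.9991 in the standard model (SM), and mixing with heavy quarks would shift it [2,3]. Any direct measurement faces a second unknown. The gauge coupling of the third family need not equal that of the electron, as the un-unified and top-flavor models show [4,5].

One group of methods measures a charged-current rate and so obtains only the product of the two unknowns. Single-top production does this to a few percent [6]. A threshold scan at FCC-ee is projected to give the top width with an experimental error of 11.5 MeV and a present theory error of 25 MeV [7]. These correspond to 0.43% and 0.9% on the product. The determination from electroweak loops [8] assumes SM gauge couplings.

A second group adds neutral currents. The $W$ and $Z$ couplings of quarks are related at dimension six [9], and the prospects for fitting vertex and contact operators are well studied [10,11]. However, quark mixing and gauge-boson mixing generate the same operator $\mathcal O^{(3)}_{\phi q}$, so a fit does not say which of them is responsible for a deviation.

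Cao and Yan [1] addressed the separation itself. They took the $Zb_Lb_L$ coupling to be unmodified and extracted a shift $\mathcal F_L$ of the gauge coupling from the cross section and forward-backward asymmetry in $e^+e^-\to t\bar t$. This gives

$$\Delta V_{tb}=\frac12\frac{\Delta\Gamma_t}{\Gamma_t^0}-\mathcal F_L .\tag{1}$$

With 1% measurements the two terms have errors of 0.5% and 1%, for a total of 1.1%. We know of no later improvement of this separation. Equation (1) is correct for a chiral fourth family. A vector-like singlet, however, cancels between its two terms. A non-universal gauge interaction comes with heavy-boson exchange, which enters $\mathcal F_L$ enhanced by $s/m_W^2$.

In this work we turn that enhancement into an advantage. We show that the weak form factors are convex functions of the momentum transfer. Pair production at energy $\sqrt s$ then constrains the on-shell gauge coupling with an error *suppressed* by $m_W^2/s$.

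We build on two earlier lines of work. Schwarz inequalities for quark couplings with a single $SU(2)$ were derived in Refs. [9,12]. Zero-momentum theorems for enlarged gauge groups go back to Georgi and Weinberg [13], and chains of $SU(2)$ groups have been analyzed through their sub-chains and mechanical analogs [14]. The convexity argument and the resulting bounds on $V_{tb}$ are, to our knowledge, new.

## II. EFFECTIVE GAUGE COUPLINGS

Consider the gauge group $SU(2)_0\times\dots\times SU(2)_N\times U(1)_Y$, and call each $SU(2)$ factor a site. Real bidoublet scalars with expectation values $f_{ij}$ connect the sites in any pattern that breaks their product to the diagonal $SU(2)_L$. Each site may carry Higgs doublets, of total squared expectation value $v_i^2$. The electron and muon doublets sit on site 0, do not mix with other fermions, and have negligible Yukawa couplings.

The quarks are any number of singlets and of hypercharge-1/6 doublets on any sites. They may be chiral or vector-like, and their mass matrices are arbitrary. New particles are treated at tree level, and SM radiative corrections are understood to be removed from the data.

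With the couplings $g_i$ absorbed into the fields, the gauge-boson mass terms are

$$\mathcal L_m=\frac18\sum_{i<j}f_{ij}^2\,(W_i^I-W_j^I)^2+\frac18\sum_i v_i^2\,(W_i^I-\delta^{I3}B)^2 .\tag{2}$$

The charged propagator at squared momentum $z$ is $G(z)=(K-zD)^{-1}$, where

$$K_{ij}=-\tfrac14f_{ij}^2\ \ (i\ne j),\qquad K_{ii}=\tfrac14\Big(v_i^2+\sum_jf_{ij}^2\Big),\qquad D={\rm diag}(1/g_i^2).$$

Let $\bar K$ and $\bar D$ be these matrices with site 0 deleted, and let $M_*^2$ be the lowest eigenvalue of $\bar D^{-1}\bar K$. We assume $s<M_*^2$. This holds whenever every $W'$ is heavier than $\sqrt s$ and the leptonic amplitude $G_{00}(s)$ has its SM sign (Appendix B).

An electron current is a source only for $W_0$ and $B$. The field equations on the other sites therefore give

$$W_i^\pm=F_i(z)\,W_0^\pm,\qquad W_i^3=F_i(z)\,W_0^3+H_i(z)\,B,\tag{3}$$

with $F_0=1$, $H_0=0$ and, for $i\geq1$,

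$$F_i=\frac14\sum_{j\ge1}(\bar K-z\bar D)^{-1}_{ij}f_{j0}^2,\qquad H_i=\frac14\sum_{j\ge1}(\bar K-z\bar D)^{-1}_{ij}v_j^2 .$$

The $j$th row of $\bar K$ sums to $(f_{j0}^2+v_j^2)/4$, so $F_i(0)+H_i(0)=1$.

The matrix $\bar K$ is positive definite, because the sites are connected. For large enough $c$ the matrix $c-\bar K$ has no negative entry. Hence neither has

$$\bar K^{-1}=\int_0^\infty d\tau\,e^{-c\tau}e^{\tau(c-\bar K)} .$$

For $|z|<M_*^2$ we may expand

$$(\bar K-z\bar D)^{-1}=\sum_{n\ge0}z^n(\bar K^{-1}\bar D)^n\bar K^{-1}.\tag{4}$$

Every Taylor coefficient of $F_i$ and $H_i$ is thus non-negative. *Both form factors are non-negative, non-decreasing and convex on $0\le z<M_*^2$, and $F_i(0)\le1$.*

The on-shell $W$ couples to site $i$ with strength $\omega_i\equiv F_i(m_W^2)$ relative to the electron. Comparing the chords of $F_i$ over $[0,m_W^2]$ and $[m_W^2,s]$ gives

$$\omega_i-1\le\omega_i-F_i(0)\le\rho\,[F_i(s)-\omega_i],\qquad\rho\equiv\frac{m_W^2}{s-m_W^2}.\tag{5}$$

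At $\sqrt s=500$ GeV, $\rho=0.0265$.

Now let $t_i$ and $b_i$ be the components of the mass eigenstates $t_L$ and $b_L$ in the flavor space of the doublets on site $i$. Write $p_i^q=\|q_i\|^2$ for $q=t,b$. Then $\sum_ip_i^q\le1$, and the remainder is the singlet admixture. The CKM element is the matrix element of the $SU(2)_L$ raising operator, while the measured $Wt_Lb_L$ coupling $w$ weights each site by its gauge coupling:

$$V_{tb}=\sum_i\langle t_i,b_i\rangle,\qquad w=\sum_i\omega_i\langle t_i,b_i\rangle .\tag{6}$$

For $N=0$ this is the usual definition in models with extra quarks. For three families it is the element of the unitary CKM matrix. The neutral currents involve

$$x_q(z)=\sum_ip_i^qF_i(z),\qquad y_q(z)=\sum_ip_i^q\,[1-H_i(z)].\tag{7}$$

We abbreviate $x_q\equiv x_q(m_W^2)$, $\hat x_q\equiv x_q(s)$ and $\hat y_q\equiv y_q(s)$. Monotonicity gives $y_q(z)\le x_q(0)\le x_q(z')$ for any $z,z'$ in the allowed range. The right-handed quarks have analogous quantities, marked by $R$, which vanish in the SM.

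## III. PRECISION AT THE $e^+e^-$ COLLIDER

### A. Top-quark width measurement

The threshold scan determines $|w|$ through

$$|w|^2=\frac{\Gamma_t\,{\rm Br}(t\to Wb)}{\Gamma_t^0}.\tag{8}$$

Here $\Gamma_t^0$ is the SM width for $V_{tb}=1$, evaluated with the gauge coupling measured in $W\to e\nu$. As in Ref. [1], we neglect the right-handed $Wtb$ coupling, which $b\to s\gamma$ limits to about $2\times10^{-3}$.

Our main result is

$$\boxed{\ \Big||V_{tb}|-|w|\Big|\le\mathcal R\equiv\sqrt{a_ta_b}+\rho\sqrt{d_td_b}\ },\qquad d_q=\hat x_q-x_q,\quad a_q=1-x_q+\rho\,d_q .\tag{9}$$

To derive it, define $\beta_i=F_i(s)-\omega_i$ and $\alpha_i=1-\omega_i+\rho\beta_i$. Monotonicity gives $\beta_i\ge0$, and Eq. (5) gives $\alpha_i\ge0$. From Eq. (6),

$$V_{tb}-w=\sum_i\alpha_i\langle t_i,b_i\rangle-\rho\sum_i\beta_i\langle t_i,b_i\rangle .\tag{10}$$

The Schwarz inequality applies to each sum because the weights are non-negative. Since $\sum_i\beta_ip_i^q=d_q$ and $0\le\sum_i\alpha_ip_i^q\le a_q$, Eq. (9) follows. We have not expanded in the mixing angles, in $v/f$, or in $s/M_*^2$.

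A stronger statement holds when the gauge-boson mixing $\epsilon=\max_i|\omega_i-1|$ is small. Choose phases so that $V_{tb}\ge0$. Then

$$\theta^2\equiv\sum_i\|t_i-b_i\|^2\le2(1-V_{tb}).$$

Replacing $t_i$ by $b_i$ in $V_{tb}-w=\sum_i(1-\omega_i)\langle t_i,b_i\rangle$ changes this difference by at most $\epsilon\theta$. The resulting sum $\sum_i(1-\omega_i)p_i^b$ is at most $1-x_b$, and by Eq. (5) it is at least $-\rho d_b$. Therefore

$$|w|-\rho\,d_b\ \le\ |V_{tb}|\ \le\ |w|+1-x_b ,\tag{11}$$

with a correction of at most $\epsilon\theta$ on either side. This product of two small quantities is beyond the order at which Eq. (1) was derived.

### B. Top- and bottom-quark pair production

Let an electron current of chirality $\lambda$ induce the fields $W_0^3=\mathcal W_\lambda$ and $B=\mathcal B_\lambda$. Both can be measured in $e^+e^-\to\mu^+\mu^-$. By Eq. (3), the amplitude for producing a left-handed quark is

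$$A_{\lambda L}=T_3^q\,\hat x_q\,\mathcal W_\lambda+(Q_q-T_3^q\,\hat y_q)\,\mathcal B_\lambda ,\tag{12}$$

with $T_3^t=-T_3^b=1/2$. The amplitude $A_{\lambda R}$ has the same form with $\hat x_q^R$ and $\hat y_q^R$. All heavy-boson exchange is included, and the two values of $\lambda$ determine $\hat x_q$.

At the $Z$ pole the fields are proportional to $(c_W^2,-s_W^2)$, which defines the leptonic weak mixing angle. The $Zb_Lb_L$ coupling is then $-X_b/2+s_W^2/3$, with

$$X_b=c_W^2\,x_b(m_Z^2)+s_W^2\,y_b(m_Z^2)\le x_b+\eta\,d_b,\qquad\eta=c_W^2\,\frac{m_Z^2-m_W^2}{s-m_W^2}.\tag{13}$$

The inequality uses $y_b(m_Z^2)\le x_b$ and convexity on $[m_W^2,s]$. At 500 GeV, $\eta=0.0059$.

The Schwarz inequality also gives $|w|^2\le x_tx_b$. The condition $a_b\ge0$ gives $x_b\le1-r+r\hat x_b$, where $r=m_W^2/s$. Combining these with Eq. (13),

$$x_b\ge\frac{X_b-\eta\,\hat x_b}{1-\eta},\qquad x_t\ge\frac{|w|^2}{1-r+r\,\hat x_b}.\tag{14}$$

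The intervals (9) and (11) only widen when $x_q$ is lowered or $\hat x_q$ is raised. We may therefore insert Eq. (14), after which they contain only the measurable quantities $|w|$, $X_b$, $\hat x_t$ and $\hat x_b$.

Since upper limits on $\hat x_q$ suffice, polarized beams are not needed. Linearizing around the SM at 500 GeV (Appendix A), we find

$$\begin{aligned}
E_t&\equiv1.99\,\frac{\Delta\sigma_{t\bar t}}{\sigma^0_{t\bar t}}+0.10\,\frac{\Delta A^t_{FB}}{A^{t,0}_{FB}}=\hat x_t-1+1.04\,(\hat x_t-\hat y_t)+1.20\,(\hat x_t^R-\hat y_t^R),\\
E_b&\equiv0.64\,\frac{\Delta\sigma_{b\bar b}}{\sigma^0_{b\bar b}}-0.20\,\frac{\Delta A^b_{FB}}{A^{b,0}_{FB}}=\hat x_b-1+0.04\,(\hat x_b-\hat y_b)+0.38\,(\hat x_b^R-\hat y_b^R).
\end{aligned}\tag{15}$$

Every difference in parentheses is non-negative, so $\hat x_q\le1+E_q$. The quantity extracted as $\mathcal F_L$ in Ref. [1] is $E_t/2$.

If there are only three chiral families and the vector-like quarks are heavy, the same data can replace the width. The dimension-six relation $X^{uL}=2WW^\dagger-WX^{dL}W^\dagger$ between the left-handed coupling matrices [9] then gives, at leading order,

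$$|w|^2={\rm Br}(t\to Wb)\,(x_t+x_b-1).$$

At this order $F_i$ is linear in $z$, $H_i$ is constant, $x_b=X_b$, and the right-handed differences in Eq. (15) drop out. The difference $u=\hat x_q-\hat y_q$ is the same for $t$ and $b$. Writing $\xi=X_b-1$, we have

$$E_t=x_t-1+(2.04-r)\,u,\qquad E_b=\xi+(1.04-r)\,u .$$

Eliminating $u$ gives

$$|w|^2={\rm Br}(t\to Wb)\,\big(1+E_t-1.98\,E_b+2.98\,\xi\big).\tag{16}$$

The $b\bar b$ data thus remove the contact interaction, which $t\bar t$ data at one energy cannot distinguish from a vertex correction [11].

### C. Error analysis

We keep the inputs of Ref. [1]. The width has an error of 1%, and the branching ratio has a negligible error. Each cross section and asymmetry has an independent relative error $\delta$, which we take to include the leptonic calibration. We consider $\delta=1\%$, the systematic error assumed in Ref. [1], and $\delta=0.2\%$, its statistical error for $500\ {\rm fb}^{-1}$. Equation (15) gives $\delta E_t=2.0\,\delta$ and $\delta E_b=0.67\,\delta$.

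Reference [1] treats $X_b$ as exactly known. We assign it an error of $3\times10^{-4}$, in line with FCC-ee projections [15] (Appendix A).

The square roots in Eq. (9) prevent ordinary error propagation. For any fixed $\mu>0$, however,

$$\mathcal R\le\frac12\Big(\mu\,a_t+\frac{a_b}{\mu}\Big)+\frac\rho2\,(d_t+d_b).$$

Set $\gamma=|w|^2-1$. To first order, Eqs. (14) and (15) allow the substitutions

$$d_t=E_t-\gamma+rE_b,\qquad a_t=-(1+\rho)\gamma+\rho\,(E_t+E_b),$$

$$d_b=\frac{E_b-\xi}{1-\eta},\qquad a_b=\frac{-(1+\rho)\,\xi+(\eta+\rho)E_b}{1-\eta}.$$

Taking $\mu=0.1$, we obtain

$$|V_{tb}|-1\ge0.565\,\gamma-0.015\,E_t-0.178\,E_b+5.18\,\xi .\tag{17}$$

The right-hand side is linear in the data, so it yields a confidence limit with at least nominal coverage. For $\delta=1\%$ its four terms have errors of 0.565%, 0.03%, 0.12% and 0.16%, for a total of **0.60%**. The corresponding upper limit has an error of 0.48%.

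In Eq. (11), the term $\rho d_b$ has an error of 0.018% and the term $1-x_b$ has an error of 0.030%. These take the place of the 1% error on $\mathcal F_L$. The total is **0.50%**, which is the error of $|w|$ itself.

If Eq. (16) is used instead of the width, the error is $1.2\,\delta$ combined in quadrature with 0.045%. Table I collects the results.

**TABLE I.** Standard error on $|V_{tb}|$ near the SM point at $\sqrt s=500$ GeV. The larger of the two one-sided errors is shown. The first row applies only to models in which Eq. (1) is unbiased.

| Method | $\delta=1\%$ | $\delta=0.2\%$ |
|---|---|---|
| Eq. (1), Ref. [1] | 1.1% | 0.54% |
| Eq. (9), exact bound | 0.60% | 0.59% |
| Eq. (11), leading order | **0.50%** | 0.50% |
| Eqs. (11) and (16), three chiral families, no width | 1.2% | **0.25%** |

Part of the gain survives with the existing LEP precision, $\delta X_b\simeq3\times10^{-3}$ [16]. For $\delta=1\%$, Eq. (11) then gives 0.58%, and Eq. (9) with $\mu=0.4$ gives 0.82%.

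These numbers propagate assumed errors and involve no detector simulation. Every method based on the width, including Eq. (1), requires the theory error of Ref. [7] to be reduced. The 0.25% entry instead requires 0.2% control of the continuum predictions.

## IV. IMPLICATIONS FOR NEW PHYSICS MODELS

We first compare the two methods in three simple models, neglecting the light families.

For a chiral fourth family, $w=\cos\theta_{34}$ and the neutral currents are unchanged. Both methods give the correct answer.

For a vector-like singlet $T$ with mixing angle $\theta_T$, one has $V_{tb}=w=\cos\theta_T$ and $\hat x_t=\hat y_t=\cos^2\theta_T$. Then $\Delta\Gamma_t/\Gamma_t^0=2\mathcal F_L=-\sin^2\theta_T$, and Eq. (1) gives $\Delta V_{tb}=0$ for every angle. In Eq. (9), $a_b=d_b=0$, so $|V_{tb}|=|w|$ exactly.

For the top-flavor model, put the third family on site 1 and the Higgs doublet on site 0, with $g_1\gg g_0$. Then $V_{tb}=1$, $F_1=(1-z/M_*^2)^{-1}$ and $H_1=0$. Equations (1) and (15) give the spurious shift

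$$\Delta V_{tb}\simeq-\frac{1.02\,s-m_W^2}{M_*^2}.$$

For $M_*=3$ TeV this is $-2.8\%$. The shift of $X_b$ is only $7\times10^{-4}$, so LEP data would not reveal the problem.

**TABLE II.** The value of $|V_{tb}|$ inferred from error-free data at 500 GeV.

| Model | True value | Eq. (1) | Eq. (11) |
|---|---|---|---|
| Fourth family | $\cos\theta_{34}$ | $\cos\theta_{34}$ | $\cos\theta_{34}$ |
| Singlet $T$, $\sin\theta_T=0.2$ | 0.980 | 1.000 | 0.980 |
| Top-flavor, $M_*=3$ TeV | 1 | 0.972 | 0.9999 to 1.0002 |

The interval (11) cannot be narrowed with these observables. Consider the following two theories.

- The top and bottom quarks mix with singlets through the same angle $\vartheta$, so that $V_{tb}=\cos^2\vartheta$.
- The third family and the Higgs doublet both sit on site 1, with $f_{01}^2/(f_{01}^2+v_1^2)=\cos^2\vartheta$ and $g_1$ large, so that $V_{tb}=1$.

As $g_1$ grows, both have $w=x_q(z)=y_q(z)=\cos^2\vartheta$. Their vertices and production amplitudes coincide, and they occupy the two ends of the interval. This also shows that the coefficients of the vertex operators cannot by themselves determine $V_{tb}$.

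The first term of Eq. (9) is optimal as well. Take two sites with $v_1\to\infty$, so that $F_1\to0$ and $d_q\to0$. Let $t_L=(\cos\varphi_t,\sin\varphi_t)$ and $b_L=(\cos\varphi_b,\pm\sin\varphi_b)$ across the two sites. Then $V_{tb}-w=\pm\sqrt{a_ta_b}$.

Finally, the method extends to theories with extra $U(1)$ factors, under which the bidoublets are neutral, and with heavy quarks of any isospin and hypercharge on any site. Such theories generate all five operators of Ref. [1], and $X_b$ no longer limits the gauge coupling. The charged gauge sector is unchanged, however, and exotic quark components contribute only $O(\epsilon\theta^2)$ to $V_{tb}-w$, with $\theta$ a typical mixing angle. At leading order we still have $|V_{tb}|-|w|=\sum_i(1-\omega_i)p_i^b$, with $\sum_ip_i^b=1$. Appendix B then gives

$$|w|-v^2\big(C^{(3)}_{\ell q}-C^{(3)}_{\ell\ell}\big)\ \le\ |V_{tb}|\ \le\ |w|+1-\kappa_W .\tag{18}$$

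Here $v=246$ GeV. The coefficient $C^{(3)}_{\ell q}$ multiplies $(\bar\ell_e\gamma_\mu\tau^I\ell_e)(\bar q\gamma^\mu\tau^Iq)$ for the third-family doublet $q$, and $C^{(3)}_{\ell\ell}$ multiplies the same operator with the muon doublet in place of $q$. The quantity $\kappa_W$ is the $hWW$ coupling divided by $m_W$ and by the $We\nu$ gauge coupling.

The lower limit holds for any placement of the Higgs doublets, while the upper limit requires them to share one site. Neither assumes anything about $Zb_Lb_L$. Suppose the difference of contact terms is known to $0.01\ {\rm TeV}^{-2}$ and $\kappa_W$ to 0.3%. (For comparison, Ref. [17] projects 0.1% for a common $hVV$ coupling.) The errors of the lower and upper limits are then 0.50% and 0.58%.

## V. SUMMARY

In theories with any number of $SU(2)$ factors, the weak form factors are convex in the momentum transfer. Together with the Schwarz inequality, this confines $V_{tb}$ to the interval (9) around the measured $Wtb$ coupling. The bound is exact at tree level, and it holds when quark mixing and gauge non-universality are present together.

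For the inputs of Ref. [1], supplemented by $b\bar b$ and $Z$-pole data, the error falls from 1.1% to 0.6%, or to 0.5% at leading order. With three chiral families and 0.2% production data it reaches 0.25% without the top width. The method also remains valid for vector-like quarks and top-flavor models, where Eq. (1) fails.

The results assume a class of ultraviolet theories. They do not cover leptoquarks, triplet expectation values, lepton mixing, or non-Abelian electroweak groups other than products of $SU(2)$. Loops of the new particles, in particular their effect on $X_b$, should be included when interpreting a nonzero signal.

## APPENDIX A: CROSS SECTIONS AND ASYMMETRIES

With amplitudes in units of $e^2/s$ and quark velocity $\beta$,

$$\sigma=\frac{2\pi\alpha^2\beta}{s}\,S,\qquad A_{FB}=\frac{3\beta}{8S}\big(A_{LL}^2+A_{RR}^2-A_{LR}^2-A_{RL}^2\big),$$

$$S=\sum_\lambda\Big[\frac{3-\beta^2}{8}(A_{\lambda L}+A_{\lambda R})^2+\frac{\beta^2}{4}(A_{\lambda L}-A_{\lambda R})^2\Big].$$

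In the SM,

$$\mathcal W_\lambda=-1+kc_W^2g_\lambda,\qquad\mathcal B_\lambda=-1-ks_W^2g_\lambda,\qquad k=\frac{s}{s_W^2c_W^2(s-m_Z^2)},$$

with $g_L=s_W^2-\frac12$ and $g_R=s_W^2$. For $s_W^2=0.231$ and $\sqrt s=500$ GeV,

$$(\mathcal W_L,\mathcal W_R,\mathcal B_L,\mathcal B_R)=(-2.205,\ 0.034,\ -0.638,\ -1.311).$$

The amplitudes $(A_{LL},A_{LR},A_{RL},A_{RR})$ are $(-1.209,-0.425,-0.201,-0.874)$ for the top quark and $(0.996,0.213,-0.236,0.437)$ for the bottom quark. We take $m_t=173$ GeV and $m_b=0$. Differentiating with Eq. (12) gives the following coefficients.

| | $\partial/\partial\hat x$ | $\partial/\partial\hat y$ | $\partial/\partial\hat x^R$ | $\partial/\partial\hat y^R$ |
|---|---|---|---|---|
| $\ln\sigma_{t\bar t}$ | 1.006 | −0.536 | 0.662 | −0.611 |
| $\ln A^t_{FB}$ | 0.328 | 0.283 | −1.145 | 0.175 |
| $\ln\sigma_{b\bar b}$ | 1.717 | −0.255 | 0.354 | −0.552 |
| $\ln A^b_{FB}$ | 0.305 | −0.618 | −0.801 | 0.148 |

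The combinations in Eq. (15) are those with unit response to a common shift of $\hat x$ and $\hat y$, and no response to a common shift of $\hat x^R$ and $\hat y^R$.

At the $Z$ pole, let $X_b^R$ be the right-handed analog of $X_b$. The partial width and the asymmetry parameter obey

$$\Delta\ln(\Gamma_b/\Gamma_e)=2.29\,\xi-0.42\,X_b^R,\qquad\Delta\ln\mathcal A_b=0.16\,\xi+0.86\,X_b^R .$$

Hence $\xi=0.42\,\Delta\ln(\Gamma_b/\Gamma_e)+0.20\,\Delta\ln\mathcal A_b$. The projected relative errors of $3\times10^{-4}$ on $R_b$ and $10^{-3}$ on $A^b_{FB}$ [15] give $\delta X_b\simeq2.4\times10^{-4}$, which we round up.

## APPENDIX B: RELATIONS IN THE CHARGED GAUGE SECTOR

Let $\psi$ be the $W$ wave function, with $K\psi=m_W^2D\psi$ and $\psi^TD\psi=1$. All its components are positive by the Perron-Frobenius theorem, and $\omega_i=\psi_i/\psi_0$.

*The condition $s<M_*^2$.* Since $\psi_0\ne0$, eigenvalue interlacing gives $m_W^2<M_*^2\le M_{W'}^2$. The function

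$$G_{00}(z)=\frac{\det(\bar K-z\bar D)}{\det(K-zD)}$$

increases between its poles and vanishes at $M_*^2$ if $M_*<M_{W'}$. Thus $M_*^2\le s<M_{W'}^2$ would imply $G_{00}(s)\ge0$, whereas the SM sign is negative.

*The lower limit in Eq. (18).* Since $F_i(0)\le1$, we have $\omega_i-1\le m_W^2F_i'(0)$ at leading order. Below the heavy states,

$$G_{i0}=\frac{\psi_i\psi_0}{m_W^2-z}+R_i ,$$

with $R_i$ constant. Comparing constant terms in $G_{i0}=F_iG_{00}$ gives $R_i=R_0-\psi_0^2F_i'(0)$. The contact coefficients are $C^{(3)}_{\ell q}=-\frac14\sum_ip_i^bR_i$ and $C^{(3)}_{\ell\ell}=-\frac14R_0$. With $\psi_0^2\simeq4m_W^2/v^2$, it follows that

$$\sum_ip_i^b(\omega_i-1)\le v^2\big(C^{(3)}_{\ell q}-C^{(3)}_{\ell\ell}\big).$$

*The upper limit in Eq. (18).* Let all Higgs doublets lie on site $k$. At any other site,

$$\sum_jf_{ij}^2(\psi_i-\psi_j)=\frac{4m_W^2\psi_i}{g_i^2}>0,$$

so $\psi$ cannot take its minimum there. Hence $\psi_i\ge\psi_k$ for all $i$.

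A canonically normalized Higgs field $h$ shifts $v_k$ by $n_kh$ and $f_{ij}$ by $n_{ij}h$, where $n_k^2+\sum n_{ij}^2\le1$. Its coupling to $W$ pairs is $g_{hWW}=\psi^T(\partial K/\partial h)\psi$. The Schwarz inequality gives

$$g_{hWW}^2\le\frac14\Big[v_k^2\psi_k^4+\sum_{i<j}f_{ij}^2(\psi_i-\psi_j)^4\Big]\le\psi_k^2\,\psi^TK\psi=\psi_k^2m_W^2 .$$

The second step uses $|\psi_i-\psi_j|\le\psi_k$, which holds for $\epsilon\le1/3$. Therefore $\omega_i\ge g_{hWW}/(\psi_0m_W)=\kappa_W$ on every site, and $\sum_i(1-\omega_i)p_i^b\le1-\kappa_W$.
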